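\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\unn}[2]{[\![#1,#2]\!]}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\textbf{Eigenvector overlaps from rotations of two coordinates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
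\maketitle

\begin{abstract}
We give a short proof of Benigni's theorem on the eigenvectors of generalized Wigner matrices. For any two distinct eigenvectors and any set of coordinates with $N^{\vartheta}\leqslant |I|\leqslant N^{1-\vartheta}$:
\begin{itemize}
\item[$(i)$] the centered masses $\sum_{\alpha\in I}u_k(\alpha)^2-|I|/N$ are asymptotically uncorrelated;
\item[$(ii)$] the overlap $\sum_{\alpha\in I}u_k(\alpha)u_\ell(\alpha)$ has second moment asymptotic to $|I|/N^2$.
\end{itemize}
The proof consists in showing, by integration by parts, that the eigenvector statistics are almost invariant under rotations of two coordinates. It uses neither Dyson Brownian motion nor a comparison theorem. From random matrix theory we only quote the entrywise local semicircle law and the bound on the norm. The same argument identifies all joint moments of the overlaps.
\end{abstract}

\setcounter{tocdepth}{1}
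\tableofcontents

\section{Introduction}

The eigenbasis of the Gaussian Orthogonal Ensemble is Haar distributed, so that its moments can be computed from rotation invariance alone. For a general symmetric matrix with independent entries this invariance is lost, but its consequences for the eigenvectors are expected to survive in large dimension. Asymptotic normality of finitely many eigenvector entries was proved under moment matching conditions in \cite{KY13,TV12}. These conditions were removed by Bourgade and Yau \cite{BY17} with the eigenvector moment flow, and general joint distributions were obtained, also dynamically, in \cite{MY22,BL26}.

Let $W$ be such a matrix, with eigenvalues $\lambda_1\leqslant\dots\leqslant\lambda_N$ and a measurable choice $(u_1,\dots,u_N)$ of orthonormal eigenvectors. For a deterministic set $I\subset\unn{1}{N}=\{1,\dots,N\}$, we study the normalized overlaps
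\begin{equation}\label{eq:p}
\widehat p_{k\ell}=\frac{N}{\sqrt{|I|}}\left(\sum_{\alpha\in I}u_k(\alpha)u_\ell(\alpha)-\delta_{k\ell}\frac{|I|}{N}\right).
\end{equation}
When $|I|$ is a power of $N$, their moments depend on correlations between entries which are too small to be seen in the results above. Benigni \cite{Ben21} computed $\E[\widehat p_{kk}\widehat p_{\ell\ell}]$ and $\E[\widehat p_{k\ell}^{\,2}]$ for generalized Wigner matrices. His proof follows two observables along the Dyson Brownian motion, a determinant and the Hafnian of \cite{BYY20}. It requires a dynamical a priori bound on the overlaps and a decorrelation estimate between eigenvectors and the resolvent. The Gaussian component is then removed by moment matching and level repulsion. Benigni and Lopatto \cite{BL22a} developed this last step for sums over growing sets, using the regularized eigenvectors of \cite{BL22b}. They proved that $\widehat p_{kk}$ is asymptotically Gaussian and that all the $\widehat p_{k\ell}$ are at most $N^\varepsilon$ in absolute value with high probability, a strong form of quantum unique ergodicity.

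A second approach to such bounds goes through local laws for products of resolvents. It was introduced for identically distributed entries in \cite{CES21,CES22} and extended to other ensembles in \cite{ADXY23,RE24,EHR26}. Combined with the moment flow and a comparison step, it gives the joint normality of overlaps for Wigner matrices \cite{BC24}; see also \cite{BR25} for bulk eigenvectors of generalized Wigner matrices.

We return instead to the computation for the Haar measure, and show that the small amount of invariance it needs is already present in $W$. No other ensemble is introduced, and no step distinguishes the bulk from the edge.

\subsection{Main algebraic result: a rotation identity}

For an orthonormal basis $(u_1,\dots,u_N)$ of $\R^N$, a vector $v\in\R^N$ and coordinates $\alpha\neq\beta$, set
\[
X_{k\ell}(v)=N\sum_{a=1}^Nv(a)u_k(a)u_\ell(a),
\qquad
R_{\alpha\beta}=\sum_{k=1}^N\left(u_k(\alpha)\partial_{u_k(\beta)}-u_k(\beta)\partial_{u_k(\alpha)}\right).
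\]
The operator $R_{\alpha\beta}$ generates the rotation of all the $u_k$ in the coordinate plane $(e_\alpha,e_\beta)$.

\begin{proposition}\label{prop:identity}
Suppose that $\sum_av(a)=0$, and write $X_{k\ell}=X_{k\ell}(v)$ and $Y_{k\ell}=X_{k\ell}(v^2)$, where $v^2$ is the entrywise square. Let $F=\prod_{t=2}^nX_{k_t\ell_t}$, and let $F_t$ be this product without its factor of index $t$. Then, for all $k,\ell$,
\begin{multline}\label{eq:identity}
\sum_{\alpha\neq\beta}v(\alpha)R_{\alpha\beta}\big[u_k(\alpha)u_\ell(\beta)F\big]\\
=X_{k\ell}F-\sum_{t=2}^n\left(Y_{kk_t}\delta_{\ell\ell_t}+Y_{k\ell_t}\delta_{\ell k_t}-\frac{X_{kk_t}X_{\ell\ell_t}+X_{k\ell_t}X_{\ell k_t}}{N}\right)F_t.
\end{multline}
\end{proposition}

Under the Haar measure the left side has mean zero. If $Y_{k\ell}$ is close to $\delta_{k\ell}$, the resulting relation is the Gaussian integration by parts formula up to a small error. This use of infinitesimal rotations goes back to Stein; see Meckes \cite{Mec08}.

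\subsection{Main analytical results: moments of the overlaps}

\begin{definition}\label{def:wigner}
A real symmetric $N\times N$ matrix $W=(w_{ab})$ is a \emph{generalized Wigner matrix} if the entries $(w_{ab})_{a\leqslant b}$ are independent and centered, with variances $s_{ab}$, and if
\[
\frac cN\leqslant s_{ab}\leqslant\frac CN,\qquad\sum_{b=1}^Ns_{ab}=1,\qquad\E|w_{ab}|^p\leqslant\mu_pN^{-p/2}\quad(p\in\mathbb N)
\]
for all indices, where $c,C,\mu_p$ are positive constants independent of $N$.
\end{definition}

The next statement is the main theorem of \cite{Ben21} (Theorem 1.5 there), with an explicit exponent and with an absolute value in the first bound.

\begin{theorem}\label{theo:main}
Let $W$ be a generalized Wigner matrix and $\vartheta\in(0,\frac12]$. For $N$ large enough, all $k\neq\ell$ in $\unn{1}{N}$ and all $I\subset\unn{1}{N}$ with $N^\vartheta\leqslant|I|\leqslant N^{1-\vartheta}$,
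\begin{gather}
\left|\E\left[\frac{N^2}{2|I|}\left(\sum_{\alpha\in I}u_k(\alpha)^2-\frac{|I|}N\right)\left(\sum_{\alpha\in I}u_\ell(\alpha)^2-\frac{|I|}N\right)\right]\right|\leqslant N^{-\vartheta/9},\label{eq:main1}\\
\left|\E\left[\frac{N^2}{|I|}\left(\sum_{\alpha\in I}u_k(\alpha)u_\ell(\alpha)\right)^2\right]-1\right|\leqslant N^{-\vartheta/9}.\label{eq:main2}
\end{gather}
Consequently $\Pp(|\widehat p_{k\ell}|\geqslant x)\leqslant x^{-2}(1+N^{-\vartheta/9})$ for every $x>0$.
\end{theorem}

Higher moments require no further work, so we treat them at the same time. Call a list of indices \emph{even} if every value appears in it an even number of times. The corresponding products of overlaps do not depend on the signs of the eigenvectors. Let $(Z_{k\ell})$ be a centered Gaussian family with $\E[Z_{k\ell}Z_{ij}]=\delta_{ki}\delta_{\ell j}+\delta_{kj}\delta_{\ell i}$.

\begin{theorem}\label{theo:moments}
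Fix $n\geqslant1$ and let $W,\vartheta,I$ be as in Theorem \ref{theo:main}. For $N$ large enough and every even list $(k_1,\ell_1,\dots,k_n,\ell_n)$ of elements of $\unn{1}{N}$,
\[
\left|\E\prod_{t=1}^n\widehat p_{k_t\ell_t}-\E\prod_{t=1}^nZ_{k_t\ell_t}\right|\leqslant N^{-\vartheta/9}.
\]
\end{theorem}

Here is how Proposition \ref{prop:identity} leads to these results. A rotation of two coordinates moves only $\Oo(N)$ entries of $W$. Integrating by parts once in each of them gives, for a regular observable $\Phi$ of order one,
\[
\E[R_{\alpha\beta}\Phi]\approx\sum_b(s_{\alpha b}-s_{\beta b})\,\E\left[\frac{\partial^2\Phi}{\partial w_{\alpha b}\partial w_{\beta b}}\right],
\]
with an error of about $N\cdot N^{-3/2}$ coming from third moments. The right side vanishes when the variances are equal. In general its weights sum to zero, and quantum unique ergodicity makes it of size about $N^{-1/2}$ as well. This precision suffices in \eqref{eq:identity} as soon as $|I|\leqslant N^{1-\vartheta}$.

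We therefore need the optimal quantum unique ergodicity bound for diagonal observables (Proposition \ref{prop:que}). Bounds of this type are known from the works cited above, but they carry much of the difficulty of the problem, and we give a direct proof by induction on monomials in resolvent entries. This proof and the approximate invariance (Proposition \ref{prop:invariance}) are, to our knowledge, the new points of the paper.

Several ingredients are borrowed. The cumulant expansion for resolvents is due to \cite{KKP96}. Expanding monomials repeatedly until their degree makes them negligible is familiar from \cite{EKY13,SX23}. The cancellation we look for is the one which exchangeability provides in \cite{BKY17}. The bound on small gaps adapts an argument of \cite{NTV17}, and the cutoff and perturbation formulas of Section \ref{sec:rotation} follow \cite{TV11}. Integration by parts has also served as a substitute for the dynamics in \cite{HHW25}, for edge eigenvectors, and in \cite{BH26}, for local eigenvalue statistics.

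\subsection{Organization of the paper}

Proposition \ref{prop:identity} is checked in Section \ref{sec:identity}. Section \ref{sec:apriori} states the local law and derives from it all the a priori estimates. Section \ref{sec:rotation} establishes the approximate invariance, and Section \ref{sec:proof} concludes. The evolution equation for determinants which gives \cite{Ben21} its title is not needed here; Appendix \ref{app:flow} contains a short proof of it.

\section{Proof of Proposition \ref{prop:identity}}\label{sec:identity}

The derivation $R_{\alpha\beta}$ sends $u_i(\alpha)$ to $-u_i(\beta)$ and $u_i(\beta)$ to $u_i(\alpha)$. Hence
\begin{align*}
R_{\alpha\beta}[u_k(\alpha)u_\ell(\beta)]&=u_k(\alpha)u_\ell(\alpha)-u_k(\beta)u_\ell(\beta),\\
R_{\alpha\beta}X_{ij}&=N\big(v(\beta)-v(\alpha)\big)\big(u_i(\alpha)u_j(\beta)+u_j(\alpha)u_i(\beta)\big).
\end{align*}
Both right sides vanish for $\alpha=\beta$, so we may sum them over all pairs $(\alpha,\beta)$. The first one, summed against $v(\alpha)$, gives $X_{k\ell}$ because $v$ has sum zero. The second one, summed against $v(\alpha)u_k(\alpha)u_\ell(\beta)$, gives by orthonormality
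\[
\frac{X_{ki}X_{\ell j}+X_{kj}X_{\ell i}}N-Y_{ki}\delta_{\ell j}-Y_{kj}\delta_{\ell i}.
\]
The Leibniz rule now yields \eqref{eq:identity}.\qed

\section{A priori estimates}\label{sec:apriori}

An event has \emph{overwhelming probability} if, for every $D>0$, its probability is at least $1-N^{-D}$ for large $N$. We write $A\prec B$, or $A=\Oo_\prec(B)$, if for every $\varepsilon>0$ we have $|A|\leqslant N^\varepsilon B$ with overwhelming probability. This notation is also used for deterministic quantities. If $|A|$ is bounded by a fixed power of $N$ and $B$ is a fixed power of $N$, then $A\prec B$ implies $\E|A|\prec B$. All estimates are uniform in indices, spectral parameters and deterministic test vectors, and may depend on the constants of Definition \ref{def:wigner}.

\subsection{Local law}

Let $G(z)=(W-z)^{-1}$, and let $m(z)$ be the Stieltjes transform of the semicircle law, which solves $m^2+zm+1=0$. For $\varepsilon\in(0,1)$, put
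\[
g(z)=G(z)-m(z)\mathrm{Id},\qquad\eta=N^{-1+\varepsilon},\qquad\mathcal D_\varepsilon=\{z:|\Re z|\leqslant3,\ |\Im z|=\eta\}.
\]
On $\mathcal D_\varepsilon$ we have $\frac15\leqslant|m|\leqslant1$. Note also that $g_{ab}=g_{ba}$ and $\overline{g_{ab}(z)}=g_{ab}(\bar z)$.

\begin{theorem}[{\cite[Theorem 2.3 and Section 7]{EKYY13}; see also \cite{EYY12,BEKYY14}}]\label{theo:local}
Fix $\varepsilon\in(0,1)$. With overwhelming probability, a generalized Wigner matrix satisfies
\[
\|W\|\leqslant3\qquad\text{and}\qquad\sup_{z\in\mathcal D_\varepsilon}\max_{a,b}|g_{ab}(z)|\leqslant N^{-\varepsilon/3}.
\]
\end{theorem}

The references give the stronger bound $g_{ab}(z)\prec(N\eta)^{-1/2}$ for each $z$. The supremum follows by a union bound on a grid, since $g$ is $2N^2$-Lipschitz in $\Re z$.

To control Taylor remainders we have to move one entry of $W$. Let $\mathcal W$ be the set of matrices obtained from $W$ by multiplying a single entry $w_{ab}=w_{ba}$ by a number in $[0,1]$; in particular $W\in\mathcal W$. For $W'\in\mathcal W$, with eigenvalues $\lambda_i'$ and any orthonormal eigenbasis $(u_i')$, and for any matrix $M$, set
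\[
|M|_{W'}=\max_{i,j}|\scp{u_i'}{Mu_j'}|.
\]

\begin{lemma}\label{lem:basic}
The following bounds hold simultaneously for all $W'\in\mathcal W$.
\begin{itemize}
\item[$(i)$] Every unit eigenvector $u$ of $W$, or of a principal minor of $W$ of size $N-1$, satisfies $\|u\|_\infty\prec N^{-1/2}$.
\item[$(ii)$] $\sup_{E\in\R}\sum_j\min\big(N,|\lambda_j'-E|^{-1}\big)\prec N$.
\item[$(iii)$] $|M|_{W'}\prec|M|_W$ for all $M$. In particular $|e_ae_b^\top|_{W'}\prec N^{-1}$, and the entries of $(W'-z)^{-1}$ are $\Oo_\prec(1)$ for $z\in\mathcal D_\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on the event of Theorem \ref{theo:local}, with $\varepsilon$ arbitrarily small. If $Wu=\lambda u$, then $u(a)^2\leqslant\eta\Im G_{aa}(\lambda+\I\eta)\leqslant2\eta$. The minor without row and column $\alpha$ has diagonal resolvent entries $G_{aa}-G_{a\alpha}^2/G_{\alpha\alpha}$, which are also bounded by $2$. This proves $(i)$.

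For $|E|\leqslant3$, the number of eigenvalues of $W$ within $\eta$ of $E$ is at most $2\eta\Im\Tr G(E+\I\eta)\leqslant4N^\varepsilon$. Thus every interval of length $1/N$ contains $\Oo_\prec(1)$ eigenvalues of $W$. The same holds for $W'$ by interlacing, since $W'-W$ has rank at most two. Summing over such intervals gives $(ii)$.

For $(iii)$, let $U=\max_j\|u_j\|_\infty$ and $\Sigma_i=\sum_j|\scp{u_i'}{u_j}|$. Then $\|u_i'\|_\infty\leqslant U\Sigma_i$, so that
\[
|\lambda_i'-\lambda_j|\,|\scp{u_i'}{u_j}|=|\scp{u_i'}{(W'-W)u_j}|\leqslant2|w_{ab}|U^2\Sigma_i\prec N^{-3/2}\Sigma_i.
\]
Use this bound when $|\lambda_i'-\lambda_j|>1/N$, and $|\scp{u_i'}{u_j}|\leqslant1$ otherwise. By $(ii)$ we get $\Sigma_i\leqslant\Oo_\prec(1)+\Oo_\prec(N^{-1/2})\Sigma_i$, hence $\Sigma_i\prec1$. Expanding $u_i'$ and $u_j'$ in the eigenbasis of $W$ gives $|M|_{W'}\prec|M|_W$. The last two claims follow from $(i)$, $(ii)$ and the spectral decomposition.
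\end{proof}

We write $\partial_{ab}$ for the derivative in the variable $w_{ab}=w_{ba}$, and $\kappa^{(n)}_{ab}=\Oo(N^{-n/2})$ for the $n$-th cumulant of this variable, so that $\kappa^{(2)}_{ab}=s_{ab}$. We use the cumulant expansion in the following form.

\begin{lemma}\label{lem:ibp}
Fix $L\geqslant1$ and $\gamma\geqslant0$. Let $f$ be a smooth function on symmetric matrices whose derivatives of order at most $L+1$ are bounded by a fixed power of $N$. If $\sup_{\mathcal W}|\partial_{ab}^{L+1}f|\prec N^\gamma$, then
\[
\E[w_{ab}f(W)]=\sum_{n=1}^L\frac{\kappa_{ab}^{(n+1)}}{n!}\E[\partial_{ab}^nf(W)]+\Oo_\prec\big(N^{\gamma-(L+2)/2}\big).
\]
\end{lemma}

\begin{proof}
Condition on the other entries. For a polynomial of degree at most $L$ in $w_{ab}$ the formula is exact, by the recursion relating moments and cumulants. Subtract from $f$ its Taylor polynomial of degree $L$ at $w_{ab}=0$. For $0\leqslant n\leqslant L$, the $n$-th derivative of what remains is at most $|w_{ab}|^{L+1-n}\sup_{\mathcal W}|\partial_{ab}^{L+1}f|$ in absolute value. Its contribution to each term of the formula is therefore within the stated error.
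\end{proof}

\subsection{Quantum unique ergodicity}

Call a deterministic vector $v\in\R^N$ \emph{balanced} if $\sum_av(a)=0$ and $\|v\|_2\leqslant1$. Such a vector satisfies $\|v\|_\infty\leqslant1$ and $\|v\|_1\leqslant\sqrt N$.

\begin{proposition}\label{prop:que}
For every balanced $v$, we have $\max_{k,\ell}|X_{k\ell}(v)|\prec1$.
\end{proposition}

Fix $\varepsilon\in(0,1)$. A \emph{monomial} of degree $d$ in the variables $x_1,\dots,x_q$ is a product
\[
M=g_{a_1b_1}(z_1)\cdots g_{a_db_d}(z_d),\qquad z_1,\dots,z_d\in\mathcal D_\varepsilon,
\]
in which each of the $2d$ \emph{slots} $a_1,b_1,\dots,a_d,b_d$ contains either one of the symbols $x_1,\dots,x_q$ or a constant from $\unn{1}{N}$. Given balanced vectors $v_1,\dots,v_q$, consider
\begin{equation}\label{eq:T}
T=\sum_{x_1,\dots,x_q=1}^Nv_1(x_1)\cdots v_q(x_q)\,\E[M].
\end{equation}
We say that this sum has \emph{type} $(q,d,r)$ if exactly $r$ slots contain $x_1$. The weights in \eqref{eq:T} can have total mass $N^{q/2}$. The next lemma says that cancellations recover this whole factor.

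\begin{lemma}\label{lem:monomial}
We have $T=\Oo(1)$, with a constant depending on $q,d,\varepsilon$ but not otherwise on the monomial or on the balanced vectors.
\end{lemma}

\begin{proof}
Theorem \ref{theo:local} and the deterministic bound $\|g\|\leqslant2N$ give $\E|M|=\Oo(N^{-d\varepsilon/3})$. This settles the case $d\geqslant3q/(2\varepsilon)$, and in particular the case $q=0$. If $q\geqslant1$ and $r=0$, then $T=0$ because $v_1$ has sum zero. We proceed by induction on $q$, then by downward induction on $d$, and then by induction on $r$. So let $q,r\geqslant1$, and assume the result for all sums with fewer than $q$ variables, for all sums with $q$ variables and degree $d+1$, and for the types $(q,d,r')$ with $r'<r$.

Write $a=x_1$, $v=v_1$ and
\[
\langle F\rangle=\sum_{x_2,\dots,x_q}v_2(x_2)\cdots v_q(x_q)\,\E[F],
\]
so that $T=\sum_av(a)\langle M\rangle$. Let $b$ be a new variable. We first describe two kinds of terms which the induction controls, and then expand $T$.

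\medskip\noindent\emph{Step 1: terms with fewer variables.}
Let $F$ be a monomial of bounded degree in $a,b,x_2,\dots,x_q$, possibly multiplied by Kronecker deltas, each of which has $a$ or $b$ in one of its slots. Fix the values of $a$ and $b$. A variable $x_i$ which occurs in a delta is forced to equal $a$ or $b$, and its weight is at most $1$. What remains is a sum \eqref{eq:T} with fewer than $q$ variables. Hence $\langle F\rangle=\Oo(1)$, and
\begin{equation}\label{eq:high}
N^{-3/2}\sum_{a,b}|v(a)|\,|\langle F\rangle|=\Oo(1).
\end{equation}
Suppose now that $F$ contains a delta other than the trivial ones $\delta_{aa}$ and $\delta_{bb}$. Keeping the corresponding weight, we get $\langle F\rangle=\Oo(\delta_{ab}+|v'(a)|+|v'(b)|)$, where $v'$ is one of $v_2,\dots,v_q$ or a coordinate vector. Since $s_{ab}\leqslant C/N$, the Cauchy--Schwarz inequality gives in this case
\begin{equation}\label{eq:delta}
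\sum_{a,b}|v(a)|\,s_{ab}\,|\langle F\rangle|=\Oo(1).
\end{equation}

\medskip\noindent\emph{Step 2: terms with an extra variable.}
Let $F$ be a monomial of degree $d'$ in $a,b,x_2,\dots,x_q$, in which $a$ fills $r_a$ slots and $b$ fills $r_b$ slots. We have
\begin{equation}\label{eq:split}
\sum_{a,b}v(a)s_{ab}\langle F\rangle=\frac1N\sum_b\left[\sum_av(a)\langle F\rangle\right]+\sum_av(a)\left[\sum_b\Big(s_{ab}-\frac1N\Big)\langle F\rangle\right].
\end{equation}
In the first bracket $b$ is a constant. In the second one $a$ is a constant, and $(s_{ab}-1/N)_b$ is $\Oo(N^{-1/2})$ times a balanced vector. As $\|v\|_1\leqslant\sqrt N$, the expression \eqref{eq:split} is a linear combination of sums of types $(q,d',r_a)$ and $(q,d',r_b)$, with coefficients of total mass $\Oo(1)$.

\medskip\noindent\emph{Step 3: expansion.}
Write $M=g_{ay}(z)M'$, where $y$ is a variable (possibly $a$) or a constant, and let $m=m(z)$. The equations $(W-z)G=\mathrm{Id}$ and $m^2+zm+1=0$ give $g=-m(W+m)G$. Since $\sum_bs_{ab}=1$,
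\[
M=-m\sum_b\big(w_{ab}G_{by}+m\,s_{ab}G_{ay}\big)M'.
\]
Apply Lemma \ref{lem:ibp} to $f=G_{by}M'$ with $L=q+1$. By Lemma \ref{lem:basic}$(iii)$ we may take $\gamma=0$, so the remainders contribute $\Oo_\prec(N^{q/2}\cdot N\cdot N^{-(q+3)/2})=\Oo(1)$ to $T$. The derivatives are computed from
\[
\partial_{ab}g_{xx'}=\partial_{ab}G_{xx'}=-\big(1-\tfrac12\delta_{ab}\big)\mathsf Dg_{xx'},\qquad\mathsf Dg_{xx'}:=G_{xa}G_{bx'}+G_{xb}G_{ax'},
\]
where all factors have the same spectral parameter. We extend $\mathsf D$ to monomials by the Leibniz rule. Every factor $G$ which appears has $a$ or $b$ in one of its slots. After the substitution $G_{xx'}=g_{xx'}+m\delta_{xx'}$, with $m$ evaluated at the parameter of that factor, all terms thus have the form considered in Step 1. The cumulants of order at least three contribute $\Oo(1)$ by \eqref{eq:high}, and the correction $\frac12\delta_{ab}$ contributes $\Oo(1)$ by \eqref{eq:delta}. We are left with
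\begin{equation}\label{eq:expanded}
T=m\sum_{a,b}v(a)s_{ab}\big\langle(g_{bb}G_{ay}+G_{ab}G_{by})M'+G_{by}\,\mathsf DM'\big\rangle+\Oo(1).
\end{equation}

No factor $G_{bb}$ occurs in \eqref{eq:expanded}, and each term has at most one factor $G_{aa}$; here we refer to the symbols in the slots, not to their values. By \eqref{eq:delta}, we may replace every other factor $G$ by $g$. The terms in which $G_{aa}$ is absent, or is replaced by $g_{aa}$, are monomials of degree $d+1$. They contribute $\Oo(1)$ by Step 2 and the induction hypothesis.

It remains to consider the terms in which $G_{aa}$ is replaced by its deterministic part. Number the slots of $M$ containing $a$ from $1$ to $r$, beginning with the first slot of $g_{ay}$. Each slot $j\geqslant2$ produces exactly one such term. It comes from $g_{bb}G_{ay}$ if $j$ is the slot $y$, and from $G_{by}\mathsf DM'$ if $j$ belongs to $M'$. In both cases the term equals $m_jM^{(j)}$, where $M^{(j)}$ is $M$ with $b$ written in slots $1$ and $j$, and $m_j$ is the value of $m$ at the spectral parameter of slot $j$. Therefore
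\begin{equation}\label{eq:recursion}
T=\sum_{j=2}^rmm_j\sum_{a,b}v(a)s_{ab}\langle M^{(j)}\rangle+\Oo(1).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
If $r=1$, the sum in \eqref{eq:recursion} is empty. If $r\geqslant3$, Step 2 reduces it to the types $(q,d,r-2)$ and $(q,d,2)$, which are covered by the induction hypothesis. If $r=2$, then $M^{(2)}$ is just $M$ with $a$ renamed $b$. Viewing $T$ as a linear function of $v$ and setting $S=(s_{ab})$, we obtain
\[
T(v)=mm_2\,T(Sv)+\Oo(1).
\]
The symmetric matrix $(s_{ab}-c/N)$ has nonnegative entries and row sums $1-c$, so its norm is at most $1-c$. It agrees with $S$ on vectors of sum zero, so $Sv$ is $1-c$ times a balanced vector. Taking the supremum over balanced $v$, which is finite for each $N$, gives $\sup|T|\leqslant(1-c)\sup|T|+\Oo(1)$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:que}]
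Let $A=\diag(v)$ and $z,z'\in\mathcal D_\varepsilon$. For fixed $a,b$ and $p\in\mathbb N$, the moment
\[
\E\big|(g(z)Ag(z'))_{ab}\big|^{2p}=\E\Big|\sum_xv(x)g_{ax}(z)g_{xb}(z')\Big|^{2p}
\]
is a sum of type $(2p,4p,2)$. By Lemma \ref{lem:monomial} and Markov's inequality, the entries of $g(z)Ag(z')$ are $\Oo_\prec(1)$. So are those of $G(z)AG(z')$, because $A$ is diagonal with $\|A\|\leqslant1$. Hence $\|G(z)AG(z')\|\prec N$, simultaneously for $z,z'$ in a grid of $[-3,3]+\I\eta$ of mesh $\eta$. Taking the grid points closest to $\lambda_k$ and $\lambda_\ell$, we find
\[
|X_{k\ell}(v)|=N|\lambda_k-z|\,|\lambda_\ell-z'|\,|u_k^\top G(z)AG(z')u_\ell|\prec N^2\eta^2=N^{2\varepsilon}.
\]
Since $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\subsection{Small gaps}

We only need to exclude gaps much smaller than $1/N$, even near the edge, and this is elementary.

\begin{lemma}\label{lem:gap}
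For fixed $\delta\in(0,\frac12)$ and all $k<N$, we have $\Pp(\lambda_{k+1}-\lambda_k\leqslant N^{-1-\delta})\prec N^{-\delta}$.
\end{lemma}

\begin{proof}
Given $\alpha$, let $\mu\in[\lambda_k,\lambda_{k+1}]$ be the $k$-th eigenvalue of the minor without row and column $\alpha$. Let $\psi$ be an associated unit eigenvector, chosen as a function of the minor and extended by $\psi(\alpha)=0$. With $\xi_\alpha=\sqrt N\sum_bw_{\alpha b}\psi(b)$ we have $W\psi=\mu\psi+N^{-1/2}\xi_\alpha e_\alpha$, and hence
\[
|\xi_\alpha u_k(\alpha)|=\sqrt N\,|\lambda_k-\mu|\,|\scp{u_k}{\psi}|\leqslant\sqrt N(\lambda_{k+1}-\lambda_k).
\]
If the gap is at most $N^{-1-\delta}$, every $\alpha$ with $|\xi_\alpha|>2N^{-\delta}$ thus satisfies $u_k(\alpha)^2\leqslant1/(4N)$. The other coordinates carry mass at least $3/4$, so
\begin{equation}\label{eq:gap}
\mathbf 1\{\lambda_{k+1}-\lambda_k\leqslant N^{-1-\delta}\}\leqslant\frac43\|u_k\|_\infty^2\sum_\alpha\mathbf 1\{|\xi_\alpha|\leqslant2N^{-\delta}\}.
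\end{equation}
Conditionally on the minor, $\xi_\alpha$ is a sum of independent centered variables, with total variance at least $c$ and with third absolute moments adding up to at most $\mu_3\|\psi\|_\infty$. By the Berry--Esseen theorem, its distribution function is within $\Oo(\|\psi\|_\infty)$ of the Gaussian one with the same variance. Lemma \ref{lem:basic}$(i)$ then gives $\Pp(|\xi_\alpha|\leqslant2N^{-\delta})\prec N^{-\delta}+N^{-1/2}$. We conclude by taking expectations in \eqref{eq:gap}, since $\|u_k\|_\infty^2\prec N^{-1}$.
\end{proof}

\section{Approximate invariance under rotations}\label{sec:rotation}

\subsection{Observables and their derivatives}

Fix $\delta\in(0,\frac16)$, set $\theta=N^{-1-\delta}$, and let $K\subset\unn{1}{N}$ have bounded cardinality. When $\lambda_k$ is simple, define
\[
P_k=u_ku_k^\top,\qquad Q_k=\theta\sum_{j\neq k}\frac{u_ju_j^\top}{\lambda_j-\lambda_k}.
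\]
Fix a smooth function $\varphi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
\chi=\varphi\Big(\sum_{k\in K}\Tr Q_k^2\Big),
\]
with $\chi=0$ if some $\lambda_k$, $k\in K$, is multiple. This cutoff depends only on the eigenvalues. It vanishes outside the closed set $\Omega$ of matrices for which $|\lambda_j-\lambda_k|\geqslant\theta/2$ whenever $k\in K$ and $j\neq k$. Moreover,
\begin{equation}\label{eq:cutoff}
\Pp(\chi\neq1)\prec N^{-\delta}.
\end{equation}
Indeed, let $0<\delta'<\delta$. By Lemma \ref{lem:gap}, outside an event of probability $\Oo_\prec(N^{-\delta'})$ all gaps adjacent to the $\lambda_k$, $k\in K$, exceed $N^{-1-\delta'}$. In that case $\theta|\lambda_j-\lambda_k|^{-1}\leqslant N^{\delta'-\delta-1}\min(N,|\lambda_j-\lambda_k|^{-1})$, so Lemma \ref{lem:basic}$(ii)$ gives $\Tr Q_k^2\prec N^{2(\delta'-\delta)}$. Thus $\Pp(\chi\neq1)\prec N^{-\delta'}$ for all $\delta'<\delta$, which is \eqref{eq:cutoff}.

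By an \emph{observable} we mean a function on symmetric matrices of the form
\[
\Phi=\chi\prod_{t=1}^n\scp{u_{k_t}}{M_tu_{\ell_t}},
\]
where $n$ is fixed, $(k_1,\ell_1,\dots,k_n,\ell_n)$ is an even list of elements of $K$, and the $M_t$ are deterministic real matrices with $\|M_t\|\leqslant N$ and $|M_t|_W\prec1$. We write $\partial_\Delta$ for the derivative in the direction of a symmetric matrix $\Delta$.

\begin{lemma}\label{lem:derivative}
An observable $\Phi$ is smooth, and its partial derivatives of order $r\leqslant3$ are bounded by a fixed power of $N$. Simultaneously for all $W'\in\mathcal W$,
\begin{equation}\label{eq:derivative}
\partial_{\Delta_1}\cdots\partial_{\Delta_r}\Phi(W')=\sum_{\mathbf i,\mathbf j\in\unn{1}{N}^r}c_{\mathbf i\mathbf j}\prod_{t=1}^r\scp{u'_{i_t}}{\Delta_tu'_{j_t}}\qquad\text{with}\qquad\sum_{\mathbf i,\mathbf j}|c_{\mathbf i\mathbf j}|\prec\theta^{-r},
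\end{equation}
where the coefficients depend on $W'$ but not on the directions. In particular, the partial derivatives of order $r$ in the matrix entries are $\Oo_\prec(N^{r\delta})$ on $\mathcal W$.
\end{lemma}

\begin{proof}
Where $\lambda_k$ is simple, first order perturbation theory gives $\partial_\Delta\lambda_k=\Tr(P_k\Delta)$ and
\begin{equation}\label{eq:perturbation}
\begin{aligned}
\theta\,\partial_\Delta P_k&=-P_k\Delta Q_k-Q_k\Delta P_k,\\
\theta\,\partial_\Delta Q_k&=-Q_k\Delta Q_k+Q_k^2\Delta P_k+P_k\Delta Q_k^2+\Tr(P_k\Delta)Q_k^2.
\end{aligned}
\end{equation}
The second line follows from the first by differentiating $(W-\lambda_k)Q_k=\theta(\mathrm{Id}-P_k)$ and $P_kQ_k=0$.

Call a \emph{loop} an expression $\Tr(B_1A_1\cdots B_pA_p)$, where the $A_t$ are constant matrices and each $B_t$ is a nonempty product of matrices $P_k,Q_k$ with $k\in K$. For instance, $\Tr Q_k^2$ is a loop with $A_1=\mathrm{Id}$. Pairing the occurrences of each $u_k$ into projections $P_k$, we can write $\prod_t\scp{u_{k_t}}{M_tu_{\ell_t}}$ as a product of loops in the $M_t$ or their transposes. So $\Phi$ is smooth where the $\lambda_k$, $k\in K$, are simple. It vanishes on the open set $\Omega^c$, hence it is smooth everywhere, and we need only consider matrices in $\Omega$.

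By \eqref{eq:perturbation}, applying $\theta\partial_\Delta$ to a loop gives a signed sum of products of loops, each product containing the original constant matrices and one copy of $\Delta$. Consequently $\theta^r\partial_{\Delta_1}\cdots\partial_{\Delta_r}\Phi$ is a sum of boundedly many products of loops, with bounded coefficients given by $\varphi$ and its derivatives. In each product every $\Delta_t$ occurs exactly once, and the other constant matrices are among $\mathrm{Id},M_t,M_t^\top$. As $\|Q_k\|\leqslant2$ on $\Omega$, the polynomial bound follows.

At $W'\in\mathcal W\cap\Omega$, each $B_t$ is diagonal in the basis $(u_j')$, with eigenvalues $B_t(j)$ say. We have $\sum_j|B_t(j)|\prec1$, by Lemma \ref{lem:basic}$(ii)$ and the inequality $\theta|\lambda_j'-\lambda_k'|^{-1}\leqslant2N^{-1}\min(N,|\lambda_j'-\lambda_k'|^{-1})$. Expand every loop as
\[
\Tr(B_1A_1\cdots B_pA_p)=\sum_{j_1,\dots,j_p}\prod_{t=1}^pB_t(j_t)\scp{u'_{j_t}}{A_tu'_{j_{t+1}}},\qquad j_{p+1}=j_1.
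\]
The matrix elements of $\mathrm{Id},M_t,M_t^\top$ are $\Oo_\prec(1)$ by Lemma \ref{lem:basic}$(iii)$. Absorbing them into the coefficients gives \eqref{eq:derivative}. The last claim follows from $|e_ae_b^\top|_{W'}\prec N^{-1}$ and $(N\theta)^{-1}=N^\delta$.
\end{proof}

\subsection{Rotation of two coordinates}

Let $J=e_\beta e_\alpha^\top-e_\alpha e_\beta^\top$. The matrix $\mathrm e^{tJ}W\mathrm e^{-tJ}$ has the same eigenvalues as $W$, and eigenvectors $\mathrm e^{tJ}u_k$. We therefore let $R_{\alpha\beta}$ act on observables by treating $\chi$ as a constant, so that
\begin{equation}\label{eq:R}
R_{\alpha\beta}\Phi(W)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\Phi(\mathrm e^{tJ}W\mathrm e^{-tJ})=\partial_{JW-WJ}\Phi(W).
\end{equation}

\begin{proposition}\label{prop:invariance}
For every observable $\Phi$ and all $\alpha\neq\beta$, we have $\E[R_{\alpha\beta}\Phi]\prec N^{-1/2+3\delta}$.
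\end{proposition}

\begin{proof}
In terms of the entries, \eqref{eq:R} reads
\[
R_{\alpha\beta}\Phi=\sum_{b\neq\alpha,\beta}(w_{\alpha b}\partial_{\beta b}-w_{\beta b}\partial_{\alpha b})\Phi+(w_{\alpha\alpha}-w_{\beta\beta})\partial_{\alpha\beta}\Phi+2w_{\alpha\beta}(\partial_{\beta\beta}-\partial_{\alpha\alpha})\Phi.
\]
The last two terms are $\Oo_\prec(N^{-1/2+\delta})$ by Lemma \ref{lem:derivative}. The same lemma allows us to apply Lemma \ref{lem:ibp} to each term of the sum, with $L=1$ and $\gamma=3\delta$. Setting $h(b)=s_{\alpha b}-s_{\beta b}$, we get
\begin{equation}\label{eq:ER}
\E[R_{\alpha\beta}\Phi]=\E\sum_{b\neq\alpha,\beta}h(b)\,\partial_{\alpha b}\partial_{\beta b}\Phi+\Oo_\prec(N^{-1/2+3\delta}).
\end{equation}
The vector $h$ has sum zero and entries $\Oo(1/N)$, so it is $\Oo(N^{-1/2})$ times a balanced vector. Proposition \ref{prop:que} gives
\begin{equation}\label{eq:h}
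\max_{i,j}\Big|\sum_{b\neq\alpha,\beta}h(b)u_i(b)u_j(b)\Big|\prec N^{-3/2},
\end{equation}
the two omitted terms being $\Oo_\prec(N^{-2})$. Now by \eqref{eq:derivative},
\[
\partial_{\alpha b}\partial_{\beta b}\Phi=\sum_{\mathbf i,\mathbf j}c_{\mathbf i\mathbf j}\big(u_{i_1}(\alpha)u_{j_1}(b)+u_{i_1}(b)u_{j_1}(\alpha)\big)\big(u_{i_2}(\beta)u_{j_2}(b)+u_{i_2}(b)u_{j_2}(\beta)\big),
\]
with coefficients which do not depend on $b$. Each of the four products contains two entries at $b$, which we sum using \eqref{eq:h}, and two other entries, whose product is $\Oo_\prec(N^{-1})$. The sum in \eqref{eq:ER} is thus $\Oo_\prec(\theta^{-2}N^{-5/2})=\Oo_\prec(N^{-1/2+2\delta})$.
\end{proof}

\section{Proof of Theorems \ref{theo:main} and \ref{theo:moments}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:moments}]
Let $\sigma^2=|I|(1-|I|/N)$ and $v=\sigma^{-1}(\mathbf 1_I-|I|/N)$. This vector is balanced, and for large $N$
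\[
\|v\|_2=1,\qquad\|v\|_\infty\leqslant2N^{-\vartheta/2},\qquad\|v\|_1=2\sigma\leqslant2N^{(1-\vartheta)/2}.
\]
We use the notation of Proposition \ref{prop:identity}. The vector $v^2-1/N$ has sum zero and Euclidean norm at most $\|v\|_\infty$. Proposition \ref{prop:que} therefore gives, for all $i,j$,
\begin{equation}\label{eq:XY}
X_{ij}\prec1,\qquad Y_{ij}=\delta_{ij}+\Oo_\prec(N^{-\vartheta/2}),\qquad\widehat p_{ij}=\frac{\sigma}{\sqrt{|I|}}X_{ij}=X_{ij}+\Oo_\prec(N^{-\vartheta}).
\end{equation}

Take $K=\{k_1,\ell_1,\dots,k_n,\ell_n\}$ and $\delta=\vartheta/8$. For $\alpha\neq\beta$, the function
\[
\Phi_{\alpha\beta}=\chi\,Nu_{k_1}(\alpha)u_{\ell_1}(\beta)F
\]
is an observable, with $M_1=Ne_\alpha e_\beta^\top$ and $M_t=N\diag(v)$ for $t\geqslant2$. Multiply \eqref{eq:identity}, for $(k,\ell)=(k_1,\ell_1)$, by $\chi$ and take expectations. By Proposition \ref{prop:invariance}, the left side becomes
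\[
\frac1N\sum_{\alpha\neq\beta}v(\alpha)\,\E[R_{\alpha\beta}\Phi_{\alpha\beta}]\prec\|v\|_1N^{-1/2+3\delta}\prec N^{-\vartheta/8}.
\]
On the right side we insert \eqref{eq:XY}. All terms are $\Oo_\prec(1)$, so by \eqref{eq:cutoff} removing $\chi$ costs $\Oo_\prec(N^{-\vartheta/8})$. We arrive at
\[
\E[X_{k_1\ell_1}F]=\sum_{t=2}^n\big(\delta_{k_1k_t}\delta_{\ell_1\ell_t}+\delta_{k_1\ell_t}\delta_{\ell_1k_t}\big)\E[F_t]+\Oo_\prec(N^{-\vartheta/8}).
\]
The moments of $(Z_{k\ell})$ satisfy the same recursion without error, by Gaussian integration by parts. When the coefficient of $\E[F_t]$ is nonzero, the list of indices of $F_t$ is again even. Induction on $n$, with empty products equal to $1$, gives
\[
\E\prod_{t=1}^nX_{k_t\ell_t}=\E\prod_{t=1}^nZ_{k_t\ell_t}+\Oo_\prec(N^{-\vartheta/8}).
\]
By \eqref{eq:XY} we may replace $X$ by $\widehat p$, and the error is at most $N^{-\vartheta/9}$ for large $N$.
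\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
For $k\neq\ell$ we have $\E[Z_{kk}Z_{\ell\ell}]=0$ and $\E[Z_{k\ell}^2]=1$. So \eqref{eq:main1} and \eqref{eq:main2} follow from Theorem \ref{theo:moments} for the lists $(k,k,\ell,\ell)$ and $(k,\ell,k,\ell)$. The tail bound follows from \eqref{eq:main2} by Markov's inequality.
\end{proof}

\appendix
\section{The Fermionic flow}\label{app:flow}

The algebraic result of \cite{Ben21} (Theorem 1.2 there) can also be read off a rotation, this time of two eigenvectors. Conditionally on the path of the eigenvalues, the eigenvectors of the Dyson Brownian motion form a diffusion with generator
\[
L_s=\sum_{k<\ell}c_{k\ell}(s)\mathcal X_{k\ell}^2,\qquad\mathcal X_{k\ell}=\sum_\alpha\left(u_k(\alpha)\partial_{u_\ell(\alpha)}-u_\ell(\alpha)\partial_{u_k(\alpha)}\right);
\]
see \cite{BY17}. The rates are written $c_{k\ell}=N^{-1}(\lambda_k-\lambda_\ell)^{-2}$ in \cite{Ben21}. They are half as large when the off-diagonal entries have quadratic variation $\mathrm ds/N$, as in \cite{BL26}. Their values play no role below.

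Let $A$ be a fixed real symmetric matrix; in \cite{Ben21}, $A=\sum_{\alpha\in I}\mathbf q_\alpha\mathbf q_\alpha^\top-C_0\mathrm{Id}$. For a list $\mathbf k=(k_1,\dots,k_n)$ of distinct indices, let $D_{\mathbf k}=\det(\scp{u_{k_i}}{Au_{k_j}})_{i,j=1}^n$, and let $\mathbf k^i(\ell)$ be $\mathbf k$ with $k_i$ replaced by $\ell$.

\begin{proposition}
The functions $f_s(\mathbf k)=\E[D_{\mathbf k}(s)\,|\,\boldsymbol\lambda]$ satisfy
\[
\partial_sf_s(\mathbf k)=2\sum_{i=1}^n\sum_{\ell\notin\mathbf k}c_{k_i\ell}(s)\big(f_s(\mathbf k^i(\ell))-f_s(\mathbf k)\big).
\]
\end{proposition}

\begin{proof}
The quantity $\mathcal X_{k\ell}^2D_{\mathbf k}$ is the second derivative at $t=0$ of $D_{\mathbf k}$ when the pair $(u_k,u_\ell)$ is rotated by the angle $t$. If neither index belongs to $\mathbf k$, the matrix does not change. If both do, it is conjugated by a rotation and its determinant does not change. Suppose that $k=k_i$ and $\ell\notin\mathbf k$. The determinant is a quadratic form in $u_{k_i}$, so after the rotation it equals
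\[
D_{\mathbf k}\cos^2t+D_{\mathbf k^i(\ell)}\sin^2t+B\sin t\cos t
\]
for some $B$ independent of $t$. Its second derivative at $0$ is $2(D_{\mathbf k^i(\ell)}-D_{\mathbf k})$. Summing against the rates and taking conditional expectations gives the equation.
\end{proof}

\end{document}
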